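\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\sl Proof.}\ }{\hfill$\square$\medskip}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ee}{{\rm e}}
\newcommand{\PP}{{\rm P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\hat{\mathcal{F}}}
\newcommand{\mF}{\hat{\mathsf F}}
\newcommand{\mK}{\hat{\mathsf K}}
\newcommand{\mE}{\hat{\mathsf E}}
\newcommand{\gF}{\hat{\rm F}}
\newcommand{\gE}{\hat{\rm E}}
\newcommand{\vac}{|0\rangle}
\newcommand{\br}[1]{\big\langle #1\big\rangle}
\newcommand{\pprod}{\sideset{}{'}\prod}

\begin{document}

\begin{center}
{\LARGE\bf A direct comparison of the two current presentations\\[2mm]
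of Bethe vectors for $DY(\gl(m|n))$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov built off-shell Bethe vectors from each of
two current realizations of the super-Yangian double $DY(\gl(m|n))$, and proved that the two
families obey the same recurrence relations and coincide. We give a short proof of this
theorem. Using only the $RTT$ relation and the triangularity of the Gauss factors, we convert
one entry of a product of $R$-matrices and monodromy matrices into a product of currents.
Transposition preserves this entry and exchanges the two realizations, so the Bethe vectors
are equal. The explicit recurrence relations and the Bethe equations are then derived as well.
\end{abstract}

\section{Introduction}

The algebraic Bethe ansatz looks for eigenvectors of a transfer matrix in a family of vectors
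depending on complex parameters, the off-shell Bethe vectors. In rank one they are created
from the vacuum by a single entry of the monodromy matrix. In higher rank they were first
defined by the nested procedure of Kulish and Reshetikhin \cite{KR}, and two closed
descriptions appeared later. One is the trace formula of Tarasov and Varchenko \cite{TV},
extended to superalgebras in \cite{BR}. The other, due to Enriquez, Khoroshkin and Pakuliak
\cite{EKP}, is a projection of a product of Drinfeld currents. For $U_q(\widehat{\gl}_N)$ the
agreement of the two descriptions was conjectured in \cite{KPT} and established in
\cite{KP,OPS} by computing the projections.

The monodromy matrix has two Gauss decompositions, and hence two systems of currents. For the
double $DY(\gl(m|n))$ they give two families of vectors, $\BB(\bar t)$ and $\hat\BB(\bar t)$.
The main theorem of Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov
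\cite[Proposition~4.2]{H17} says that the entries $T_{i,j}(z)$, $i\le j$, act on both families
by the same formulas, and that $\BB(\bar t)=\hat\BB(\bar t)$. Their proof computes the action
separately in each realization, by means of composed currents, screening operators and series
expansions of the projections.

Subsequent work shortened the computation of the action. The zero modes method of \cite{H20}
deduces all action formulas from two of them, for the upper right entry and for the lowering
zero modes. There these two formulas are taken from \cite{H17}, and proofs are written for
$n=0$. Liashyk, Pakuliak and Ragoucy showed that the two formulas characterize Bethe vectors
for the classical Lie algebras \cite{LPR1}, and verified them for projections of currents
\cite{LPR3}, building on a study of composed currents and Serre relations \cite{LPR2}. Along
this route, too, two constructions can be compared only after the recurrence relations have
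been found for each.

Here we compare the vectors directly. Put $L(u)=T^-(u)^{-1}T^+(u)$. Under the projection, the
$RTT$ relation turns the trace formula into a product of matrices $L$ separated by
$R$-matrices. The main observation is that, \emph{when the colours of the Bethe parameters are
listed in decreasing order, all these $R$-matrices act as the identity, and each $L$
contributes one simple root current times Cartan currents}. Transposition leaves the trace
formula unchanged, and $\BB(\bar t)=\hat\BB(\bar t)$ follows. No projection has to be
computed, and no recurrence relation is involved. Composed currents, Serre relations, the
Drinfeld coproduct and symmetrization identities do not occur in this paper.

Several ingredients are borrowed. The matrix $L(u)$ is the quantum current of Reshetikhin and
Semenov-Tian-Shansky \cite{RS}. The vacuum module, and the way in which $L(u)$ acts on it,
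come from Etingof and Kazhdan \cite{EK}. The transposition is, up to a sign, the isomorphism
of \cite{PRS}, where it was applied to the supertrace formula. To obtain the explicit action
formulas we follow the zero modes method of \cite{H20}; we prove both starting formulas and
carry out the induction for all $m$ and $n$.

Section~\ref{sec2} recalls the algebra and lists the standard facts that we use.
Section~\ref{sec3} defines the Bethe vectors and states the theorem. Their coincidence is
proved in section~\ref{sec4}, and the action formulas and Bethe equations in
section~\ref{sec5}.

\section{Universal monodromy matrix}\label{sec2}

\subsection{Graded spaces and notation}

Fix $c\neq0$ and put $N=m+n-1$. The indices $1,\ldots,N+1$ have parity $[i]=0$ for $i\le m$
and $[i]=1$ for $i>m$. The matrix unit $\ee_{ij}$ on $\mathbb C^{m|n}$ has parity $[i]+[j]$,
and all tensor products are graded. We set
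\[
g(u,v)=\frac c{u-v},\qquad h(u,v)=\frac{u-v+c}{c},\qquad
g_{[i]}=(-1)^{[i]}g,\qquad f_{[i]}=1+g_{[i]},\qquad c_{[i]}=(-1)^{[i]}c .
\]
For a simple root $s=1,\ldots,N$, also called a colour, let $\sigma_s=(-1)^{\delta_{s,m}}$ and
\begin{equation}\label{gam}
\gamma_s(u,v)=\frac{f_{[s]}(u,v)}{h(u,v)^{\delta_{s,m}}},\qquad
\hat\gamma_s(u,v)=\frac{f_{[s+1]}(u,v)}{h(v,u)^{\delta_{s,m}}}.
\end{equation}
Then $\gamma_s=\sigma_s\hat\gamma_s$ and $g_{[s]}=\sigma_sg_{[s+1]}$. A set in the argument of
a function stands for the product over that set.

The entries of a matrix $X$ acting in $r$ auxiliary spaces are defined by
\begin{equation}\label{entry}
X=\sum_{\bar a,\bar b}(\ee_{a_rb_r})_r\cdots(\ee_{a_1b_1})_1\,X_{\bar a,\bar b}.
\end{equation}
With this order, adding a space produces no sign. Namely, if $X$ is even and acts in the first
$r-1$ spaces, then $(XZ_r)_{\bar a,\bar b}=X_{\bar a',\bar b'}Z_{a_r,b_r}$, where the prime
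omits the last index.

\subsection{Commutation relations and singular vectors}

Let $\PP=\sum_{a,b}(-1)^{[b]}\ee_{ab}\otimes\ee_{ba}$ and $R(u,v)=\II+g(u,v)\PP$. The double
$DY(\gl(m|n))$ is generated by the modes of two even matrices with entries
\[
T^+_{i,j}(u)=\delta_{i,j}+\sum_{\ell\ge0}T^{(\ell)}_{i,j}u^{-\ell-1},\qquad
T^-_{i,j}(u)=\delta_{i,j}+\sum_{\ell<0}T^{(\ell)}_{i,j}u^{-\ell-1},
\]
subject to
\begin{equation}\label{RTT}
R_{12}(u,v)\,T^\mu_1(u)\,T^\nu_2(v)=T^\nu_2(v)\,T^\mu_1(u)\,R_{12}(u,v),\qquad \mu,\nu=\pm .
\end{equation}
In the mixed relation the argument of $T^+$ is regarded as large. The modes of $T^\pm$
generate subalgebras $U^\pm$, and the counit is $\varepsilon(T^\pm)=\II$. We abbreviate $T^+$
to $T$. In components,
\begin{equation}\label{comp}
[T_{i,j}(u),T_{k,l}(v)\}=(-1)^{[l]([i]+[j])+[i][j]}\,g(u,v)
\big(T_{i,l}(u)T_{k,j}(v)-T_{i,l}(v)T_{k,j}(u)\big).
\end{equation}
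Throughout, $\vac$ is a singular vector of an arbitrary $U^+$-module:
\[
T_{i,j}(u)\vac=0\quad(i>j),\qquad T_{i,i}(u)\vac=\lambda_i(u)\vac .
\]

\subsection{Gauss decompositions and currents}

The two Gauss decompositions are
\begin{equation}\label{Gauss}
T^\pm_{i,j}(u)=\sum_{\ell\le\min(i,j)}{\rm F}^\pm_{j,\ell}(u)\,k^\pm_\ell(u)\,{\rm E}^\pm_{\ell,i}(u)
\qquad\text{and}\qquad T^\pm(u)=\mF^\pm(u)\,\mK^\pm(u)\,\mE^\pm(u).
\end{equation}
In the first, ${\rm F}^\pm_{i,i}={\rm E}^\pm_{i,i}=1$. In the second, $\mF^\pm$ is upper
unitriangular with $(i,j)$ entry $\gF^\pm_{j,i}$, $\mK^\pm={\rm diag}(\hat k^\pm_i)$, and
$\mE^\pm$ is lower unitriangular with $(j,i)$ entry $\gE^\pm_{i,j}$. It follows that
$\gE^+_{i,j}\vac=0$ for $i<j$ and $\hat k^+_i\vac=\lambda_i\vac$. The currents are
\[
F_s={\rm F}^+_{s+1,s}-{\rm F}^-_{s+1,s},\qquad \hat F_s=\gF^+_{s+1,s}-\gF^-_{s+1,s},\qquad
\hat E_s=\gE^+_{s,s+1}-\gE^-_{s,s+1}.
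\]

We use the following part of the Ding--Frenkel relations \cite{DF,Zh}. The series
$\hat k^\pm_i$ commute with each other, and with $\hat E_s$ if $i\ne s,s+1$. The currents
$\hat F_s$ and $\hat F_{s'}$ commute if $|s-s'|>1$. Moreover,
\begin{gather}
\hat k^\pm_i(u)\hat F_s(v)\hat k^\pm_i(u)^{-1}
=f_{[s]}(v,u)^{\delta_{i,s}}f_{[s+1]}(u,v)^{\delta_{i,s+1}}\hat F_s(v),\label{kF}\\
\begin{aligned}
\hat\gamma_s(u,v)\hat F_s(u)\hat F_s(v)&=\hat\gamma_s(v,u)\hat F_s(v)\hat F_s(u),\\
\hat F_{s+1}(v)\hat F_s(u)&=f_{[s+1]}(v,u)\hat F_s(u)\hat F_{s+1}(v),
\end{aligned}\label{FF}\\
[\hat E_s(u),\hat F_{s'}(v)\}=\delta_{s,s'}\,c_{[s+1]}\,\delta(u,v)\big(\psi^+_s(v)-\psi^-_s(v)\big),
\qquad \psi^\pm_s=\hat k^\pm_s(\hat k^\pm_{s+1})^{-1}.\label{EF}
\end{gather}
Here $\delta(u,v)=\sum_{\ell\in\mathbb Z}v^\ell u^{-\ell-1}$, and \eqref{FF} is understood with
denominators cleared.

We also use two standard facts about the Yangian $U^+$ \cite{Gow}. First, $\gE^+_{i,j}(u)$ is
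proportional to an iterated graded commutator of $\gE^+_{j-1,j}(u)$ with the zero modes of
$\hat E_{j-2},\ldots,\hat E_i$. Second, by the Poincar\'e--Birkhoff--Witt theorem, the Verma
module (the universal module generated by $\vac$) has a basis of ordered monomials in the modes
$T^{(\ell)}_{i,j}$ with $i<j$ and $\ell\ge0$, odd modes not being repeated.

\section{Universal Bethe vectors}\label{sec3}

\subsection{Projections and the vacuum module}

Let $U_F$ be generated by the modes of all $F_s$ and $k^+_i$, and let $U_F^\pm=U_F\cap U^\pm$.
The projection $P_f^+$ of \cite{EKP,H17} is defined by writing an element of the completion of
$U_F$ in the ordered form $X=\sum X_-X_+$, with $X_\pm\in U^\pm_F$, and setting
$P^+_f(X)=\sum\varepsilon(X_-)X_+$. The hatted currents define $\hat U_F^\pm$ and $\hat P_f^+$
in the same way.

Both projections are restrictions of one map. Following \cite{EK}, make the space $M=U^+$ a
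right module over the double. The algebra $U^+$ acts by right multiplication, and
\begin{equation}\label{mod}
T_1(t_1)\cdots T_r(t_r)\cdot T^-_0(w)=Q^{-1}\,T_1(t_1)\cdots T_r(t_r)\,Q,\qquad
Q=R_{10}(t_1,w)\cdots R_{r0}(t_r,w).
\end{equation}
This rule respects the normalization $T(\infty)=\II$, since $R(\infty,w)=\II$. By the
Yang--Baxter equation it preserves the defining relations of $U^+$ and satisfies \eqref{RTT}
for $\mu=\nu=-$. The mixed relation holds by construction.

Filter $M$ by assigning degree $\ell+1$ to $T^{(\ell)}_{i,j}$. By \eqref{mod}, a mode
$T^{(-\ell)}_{i,j}$ with $\ell>0$ lowers the degree by at least $\ell$. Hence the inverse and
the Gauss coordinates of $T^-(w)$ act on each vector as polynomials in $w$, and the infinite
sums that arise in ordering products of currents act on $M$ as well. We regard all these
elements as operators on $M$.

Since $1\cdot X_-=\varepsilon(X_-)$ for $X_-\in U^-$, each of the two projections is the map
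$X\mapsto1\cdot X$. We write
\[
X\sim X'\quad\text{if}\quad 1\cdot X=1\cdot X',\qquad\qquad \br{X}=(1\cdot X)\vac .
\]
The relation $\sim$ survives right multiplication by any element, and left multiplication by
a numerical matrix. Inside $\br{\ }$, a factor $\hat k^-_i$ at the far left may be replaced by
$1$. At the far right, $\hat k^+_i$ may be replaced by $\lambda_i$, and $\gE^+_{i,j}$ by $0$.

\subsection{Bethe vectors $\BB(\bar t)$ and $\hat\BB(\bar t)$}\label{sec32}

The Bethe parameters $\bar t=\{\bar t^1,\ldots,\bar t^N\}$ consist of a finite set $\bar t^s$
for each colour, and $\bar t^0=\bar t^{N+1}=\varnothing$. List them as $t_1,\ldots,t_r$, with
colours
\begin{equation}\label{order}
a_1\ge a_2\ge\cdots\ge a_r .
\end{equation}
Let $\prod'$ denote the product over the pairs $k<l$ with $a_k=a_l$, and put
$\Phi(\bar t)=\prod_{s=1}^{N-1}f_{[s+1]}(\bar t^{s+1},\bar t^s)$. The Bethe vectors of
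\cite{H17} are
\begin{align}
\BB(\bar t)&=\frac{\prod'\gamma_{a_k}(t_k,t_l)}{\Phi(\bar t)}\,\prod_{k}\lambda_{a_k}(t_k)\;
\br{F_{a_r}(t_r)\cdots F_{a_1}(t_1)},\label{B}\\
\hat\BB(\bar t)&=\frac{\prod'\hat\gamma_{a_k}(t_k,t_l)}{\Phi(\bar t)}\,\prod_{k}\lambda_{a_k+1}(t_k)\;
\br{\hat F_{a_1}(t_1)\cdots \hat F_{a_r}(t_r)}.\label{hB}
\end{align}
The dual vectors $\mathbb C(\bar t)$ and $\hat{\mathbb C}(\bar t)$ are their images under the
graded transposition antimorphism.

Let us say how such series are compared. The product of currents in \eqref{hB}, applied to a
vector of $M$, is an iterated Laurent series in the domain $|t_1|\gg\cdots\gg|t_r|$. After
multiplication by a polynomial, \eqref{FF} allows any one current to be moved to the first
place, so the powers of all variables become bounded above. The series is therefore the
expansion of a fraction with numerator in $M[[t_1^{-1},\ldots,t_r^{-1}]][t_1,\ldots,t_r]$ and
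polynomial denominator. We identify it with this fraction, and treat \eqref{B} likewise.

For fractions, \eqref{FF} holds with rational coefficients. Thus $\hat\BB(\bar t)$ is symmetric
in the parameters of each colour. The only factors of the denominator that involve two colours
are $v-u$ with $u\in\bar t^s$, $v\in\bar t^{s+1}$, and division by $\Phi$ replaces them by
$v-u+c_{[s+1]}$. So parameters of different colours may be set equal in $\hat\BB(\bar t)$.

\subsection{Main results}

Write $T_k=T_k(t_k)$ and $R_{kl}=R_{kl}(t_k,t_l)$, and set
\begin{equation}\label{TT}
\RR^{(r)}=R_{12}\,(R_{13}R_{23})\cdots(R_{1r}\cdots R_{r-1,r}),\qquad
\TT^{(r)}=\RR^{(r)}T_1\cdots T_r=T_r\cdots T_1\RR^{(r)} .
\end{equation}
The last equality follows from \eqref{RTT}. For $x\in\bar t^s$ define
\[
\alpha_s(x;\bar t)=\lambda_s(x)\frac{\gamma_s(\bar t^s\setminus x,x)}{f_{[s+1]}(\bar t^{s+1},x)},\qquad
\beta_s(x;\bar t)=\lambda_{s+1}(x)\frac{\hat\gamma_s(x,\bar t^s\setminus x)}{f_{[s]}(x,\bar t^{s-1})}.
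\]
For $p\le q$, let $\bar t\cup z_{p,q}$ be the result of adding $z$ to each of
$\bar t^p,\ldots,\bar t^{q-1}$, and put
\begin{equation}\label{Bpq}
\BB_{p,q}(z;\bar t)=\lambda_p(z)\,f_{[p]}(z,\bar t^{p-1})\,f_{[q]}(\bar t^q,z)
\prod_{s=p}^{q-1}\frac{h(\bar t^s,z)^{\delta_{s,m}}}{\lambda_s(z)}\;\BB(\bar t\cup z_{p,q}).
\end{equation}

\begin{theorem}\label{main}
{\rm(i)} The two Bethe vectors coincide. With $\bar a+1=(a_1+1,\ldots,a_r+1)$,
\begin{equation}\label{trace}
\BB(\bar t)=\hat\BB(\bar t)=
\frac{\TT^{(r)}_{\bar a,\bar a+1}\vac}
{\Phi(\bar t)\prod' f_{[a_k]}(t_k,t_l)\,h(t_l,t_k)^{\delta_{a_k,m}}}\,.
\end{equation}
Consequently $\mathbb C(\bar t)=\hat{\mathbb C}(\bar t)$.

{\rm(ii)} For $i\le j$ they satisfy the recurrence relations
\begin{multline}\label{act}
T_{i,j}(z)\BB(\bar t)=\sum_{p=1}^i\sum_{q=j}^{N+1}\sum_{\bar x}\
\prod_{s=p}^{i-1}\beta_s(x_s;\bar t)\,g_{[s+1]}(x_s,x_{s-1})\\
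\times\prod_{s=j}^{q-1}\alpha_s(x_s;\bar t)\,g_{[s]}(x_{s+1},x_s)\;\BB_{p,q}(z;\bar t\setminus\bar x).
\end{multline}
Here $\bar x$ runs over the choices of one element $x_s\in\bar t^s$ for each $s$ with
$p\le s<i$ or $j\le s<q$, and $x_{p-1}=x_q=z$.

{\rm(iii)} If the Bethe equations $\alpha_s(x;\bar t)=\beta_s(x;\bar t)$ hold for all $s$ and
all $x\in\bar t^s$, then $\BB(\bar t)$ is an eigenvector of $\sum_i(-1)^{[i]}T_{i,i}(z)$ with
eigenvalue
\[
\sum_{i=1}^{N+1}(-1)^{[i]}\lambda_i(z)f_{[i]}(z,\bar t^{i-1})f_{[i]}(\bar t^i,z).
\]
\end{theorem}

As usual, (iii) concerns modules in which the series represent functions, and values of
$\bar t$ at which the terms of \eqref{act} are regular.

Formula \eqref{act} is the action formula of \cite[section~4.4]{H17}. The normalized
symmetrization used there is our sum over $\bar x$. The sign used there is the product of
$(-1)^{1+[i]}$ (if $p<i$) and $(-1)^{[j]}$ (if $q>j$), and we have absorbed it into the
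functions $g_{[s]}$. The paper \cite{H17} also contains a coproduct formula and expansions of
the Bethe vectors as sums over partitions. These are separate results, which we neither use
nor reprove.

\section{Coincidence of the Bethe vectors}\label{sec4}

\subsection{Adding an auxiliary space}

\begin{proposition}\label{key}
Let $a_1\ge\cdots\ge a_r=a$, and let $b_k>a_k$ for $k<r$. Put
$Y=\TT^{(r-1)}_{\bar a',\bar b'}$, with $Y=1$ if $r=1$. Then for $Z=\II$ and for $Z=T(t_r)$,
\begin{equation}\label{keyf}
\big(\RR^{(r)}T_1\cdots T_{r-1}Z_r\big)_{\bar a,\bar b}\ \sim\
Y\,\hat k^-_a(t_r)^{-1}\big(\mF^-(t_r)^{-1}Z\big)_{a,b_r}.
\end{equation}
\end{proposition}

\begin{proof}
Put $Q=R_{1r}\cdots R_{r-1,r}$ and $S=T^-(t_r)^{-1}$. By \eqref{RTT},
\[
Q\,T_1\cdots T_{r-1}T^-_r(t_r)=T^-_r(t_r)\,T_1\cdots T_{r-1}Q\ \sim\ T_1\cdots T_{r-1}Q .
\]
Multiplying by $\RR^{(r-1)}$ on the left and by $S_rZ_r$ on the right, we get
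\[
\RR^{(r)}T_1\cdots T_{r-1}Z_r\ \sim\ \TT^{(r-1)}Q\,S_rZ_r .
\]
Take the entry $(\bar a,\bar b)$. Apart from the identity, $Q$ consists of multiples of
products $\PP_{k_1r}\cdots\PP_{k_jr}$ with $k_1<\cdots<k_j$. In a nonzero entry of such a
product, the row index in space $r$ equals the column index in space $k_1$. This would require
$a=b_{k_1}$, whereas $b_{k_1}>a_{k_1}\ge a$. So only the identity contributes, and
\begin{equation}\label{YS}
\big(\RR^{(r)}T_1\cdots T_{r-1}Z_r\big)_{\bar a,\bar b}\ \sim\ Y\,(SZ)_{a,b_r}.
\end{equation}

Now take $Z=\II$ in \eqref{YS}. Since $\RR^{(r)}$ is a combination of permutations, the left
side vanishes unless $b_r$ is one of the $a_k$. Hence $YS_{a,p}\sim0$ for $p<a$. As $\mF^-$ is
upper triangular, also $Y(S\mF^-)_{a,p}\sim0$ for $p<a$. On the other hand,
$S\mF^-=(\mE^-)^{-1}(\mK^-)^{-1}$ is lower triangular, with diagonal $(\mK^-)^{-1}$. Therefore
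\[
Y(S\mF^-)_{a,p}\sim\delta_{a,p}\,Y\,(\hat k^-_a)^{-1}\qquad\text{for all }p.
\]
Writing $SZ=(S\mF^-)\big((\mF^-)^{-1}Z\big)$ in \eqref{YS}, we obtain \eqref{keyf}.
\end{proof}

\subsection{The Bethe vector $\hat\BB(\bar t)$}

\begin{proposition}\label{cur}
For colours ordered as in \eqref{order},
\begin{equation}\label{curf}
\TT^{(r)}_{\bar a,\bar a+1}\vac=\pprod f_{[a_k]}(t_k,t_l)f_{[a_k+1]}(t_k,t_l)\,
\prod_k\lambda_{a_k+1}(t_k)\;\br{\hat F_{a_1}(t_1)\cdots\hat F_{a_r}(t_r)}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{key} with $\bar b=\bar a+1$ and $Z=T(t_r)=\mF^+\mK^+\mE^+$. The
$(a,a+1)$ entry of $(\mF^-)^{-1}\mF^+$ is the current $\hat F_a$. Induction on $r$ gives
\[
\TT^{(r)}_{\bar a,\bar a+1}\sim(G_1+H_1)\cdots(G_r+H_r),\qquad
G_k=\hat k^-_{a_k}(t_k)^{-1}\hat F_{a_k}(t_k)\,\hat k^+_{a_k+1}(t_k),
\]
where every term of $H_k$ ends with a factor $\gE^+_{a_k+1,q}(t_k)$, $q>a_k+1$.

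We claim that $\br{XH_kG_{k+1}\cdots G_r}=0$ for any $X$. Use \eqref{kF} to move the factors
$\hat k^+$ of $G_{k+1}\cdots G_r$ to the far right, where they become scalars. What remains of
this product involves only $\hat k^-_b$ and $\hat F_b$ with $b\le a_k$. These supercommute
with the modes of $\hat E_s$ for $s>a_k$, and hence with $\gE^+_{a_k+1,q}$. That factor thus
reaches $\vac$ and annihilates it, as claimed.

Dropping $H_r,\ldots,H_1$ in turn, we find
$\TT^{(r)}_{\bar a,\bar a+1}\vac=\br{G_1\cdots G_r}$. Move all $\hat k^-$ to the left and all
$\hat k^+$ to the right. By \eqref{kF} and \eqref{order}, a pair $k<l$ contributes
$f_{[a_k]}(t_k,t_l)f_{[a_k+1]}(t_k,t_l)$ if $a_k=a_l$, and $1$ otherwise.
\end{proof}

Together with \eqref{gam} and \eqref{hB}, this proves \eqref{trace} for $\hat\BB(\bar t)$.

\subsection{The Bethe vector $\BB(\bar t)$}

Let $\tau(\ee_{ij})=(-1)^{[i]([j]+1)}\ee_{ji}$. This is a graded anti-automorphism of the
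matrix algebra, and $(\tau\otimes\tau)\PP=\PP$. Apply $\tau\otimes\tau$ to \eqref{RTT} and use
that $R(u,v)R(v,u)$ is a scalar. We see that $\tilde T^\pm=\tau(T^\pm)$ satisfy \eqref{RTT}
with the $R$-matrix
\[
\tilde R(u,v)=R(v,u)=\II-g(u,v)\PP .
\]
The operator $-\PP$ is the graded permutation for the opposite parity. So, once we reverse the
parity and the order of the basis, $\tilde T^\pm$ are the generating matrices of
$DY(\gl(n|m))$; cf.\ \cite{PRS}. The subalgebras $U^\pm$, the counit and the singular vector
stay the same.

The first decomposition in \eqref{Gauss} says that
\[
\tilde T^\pm=\Big(\sum_{\ell\le j}\ee_{j\ell}\,{\rm F}^\pm_{j,\ell}\Big)
\Big(\sum_\ell\ee_{\ell\ell}\,k^\pm_\ell\Big)
\Big(\sum_{\ell\le i}(-1)^{[i]([\ell]+1)}\ee_{\ell i}\,{\rm E}^\pm_{\ell,i}\Big);
\]
the signs agree because $[\ell]([j]+1)$ is even for $\ell\le j$. In the reversed basis this is
the \emph{second} Gauss decomposition of $\tilde T^\pm$. Hence the hatted currents of
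$\tilde T^\pm$ are the $F_s$, numbered backwards.

Apply Proposition~\ref{cur} to $\tilde T^\pm$, with the auxiliary spaces taken in the order
$r,\ldots,1$. Since $f_{1-[i]}(v,u)=f_{[i]}(u,v)$, it gives
\begin{equation}\label{curt}
\tilde Y\vac=\pprod f_{[a_k]}(t_k,t_l)f_{[a_k+1]}(t_k,t_l)\,
\prod_k\lambda_{a_k}(t_k)\;\br{F_{a_r}(t_r)\cdots F_{a_1}(t_1)}.
\end{equation}
Here $\tilde Y$ is the coefficient of $(\ee_{a_1+1,a_1})_1\cdots(\ee_{a_r+1,a_r})_r$ in
$\tilde\RR\,\tilde T_r\cdots\tilde T_1$, and
\[
\tilde\RR=R_{r-1,r}\,(R_{r-2,r}R_{r-2,r-1})\cdots(R_{1r}\cdots R_{12}).
\]
Read backwards, this product differs from $\RR^{(r)}$ only in the order of factors acting in
disjoint pairs of spaces. Thus $\tilde\RR=\tau^{\otimes r}(\RR^{(r)})$, and by \eqref{TT}
\[
\tilde\RR\,\tilde T_r\cdots\tilde T_1=\tau^{\otimes r}\big(T_r\cdots T_1\RR^{(r)}\big)
=\tau^{\otimes r}\big(\TT^{(r)}\big).
\]
We have $\tau(\ee_{a,a+1})=\ee_{a+1,a}$, and exactly $d=\#\bar t^m$ of these matrix units are
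odd. Reversing their order in \eqref{entry} yields
$\tilde Y=(-1)^{d(d-1)/2}\,\TT^{(r)}_{\bar a,\bar a+1}$. The same sign relates
$\prod'\gamma_{a_k}$ to $\prod'\hat\gamma_{a_k}$. Substituting \eqref{curt} into \eqref{B} and
\eqref{curf} into \eqref{hB}, we obtain $\BB(\bar t)=\hat\BB(\bar t)$. This proves
Theorem~\ref{main}(i).

\section{Action formulas}\label{sec5}

Only one realization is now needed. We write \eqref{hB} as
$\BB(\bar t)=\nu(\bar t)\br{\cF(\bar t)}$, where $\nu(\bar t)$ is the scalar factor and
$\cF(\bar t)$ is the product of currents.

\subsection{Zero modes and the upper right entry}

Let $\cE_s=T^{(0)}_{s+1,s}/c_{[s+1]}$. This is also the zero mode of $\hat E_s/c_{[s+1]}$.
From \eqref{comp} and \eqref{EF},
\begin{gather}
[\cE_s,T_{i,j}(z)\}=\delta_{s+1,j}T_{i,s}(z)-\delta_{s,i}T_{s+1,j}(z)\qquad(s<j),\label{ET}\\
[\cE_s,\hat F_{s'}(x)\}=\delta_{s,s'}\big(\psi^+_s(x)-\psi^-_s(x)\big).\label{EF0}
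\end{gather}

\begin{proposition}\label{start}
The following formulas hold:
\begin{gather}
\cE_s\BB(\bar t)=\sum_{x\in\bar t^s}\big(\alpha_s(x;\bar t)-\beta_s(x;\bar t)\big)\BB(\bar t\setminus x),
\label{zero}\\
T_{1,N+1}(z)\BB(\bar t)=\BB_{1,N+1}(z;\bar t).\label{top}
\end{gather}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{inside}
Y\br{\cF(\bar t)}=\br{Y\cF(\bar t)}\qquad\text{for } Y=\cE_s\text{ and }Y=T_{1,N+1}(z).
\end{equation}
In view of the ordered form of $\cF(\bar t)$, it suffices to check that
$YX_-\sim\varepsilon(X_-)Y$ for $X_-\in\hat U^-_F$. By \eqref{mod},
$T_1(z)T^-_0(w)\sim R_{10}^{-1}T_1(z)R_{10}$. The right side is $T_1(z)+O(z^{-2})$, which
settles the case of $\cE_s$. The same relation shows that $T_{1,N+1}(z)X_-$ is equivalent to a
linear combination of entries of $T(z)$. Grade the double by giving $T^\pm_{i,j}$ the height
$j-i$. No entry has height above $N$, so the combination is zero if $X_-$ has positive height.
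An element $X_-$ of height zero is a polynomial in the modes of the $\hat k^+_i$. It lies in
both $U^+$ and $U^-$, so it is a scalar. This proves \eqref{inside}.

{\sl Proof of \eqref{zero}.} Move $\cE_s$ to the right in \eqref{inside} by \eqref{EF0}. Let
$\bar t^s=\{\bar u,x,\bar v\}$, in the order of the product. The term in which $\hat F_s(x)$ is
replaced by $\psi^+_s(x)-\psi^-_s(x)$ carries the sign $\sigma_s^{\#\bar u}$. Moving
$\psi^+_s(x)$ to the far right and $\psi^-_s(x)$ to the far left produces, by \eqref{kF} and
\eqref{gam}, the factor
\[
\frac{\lambda_s(x)}{\lambda_{s+1}(x)}\,\frac{\gamma_s(\bar v,x)}{\hat\gamma_s(x,\bar v)}\,f_{[s]}(x,\bar t^{s-1})
-\frac{\hat\gamma_s(x,\bar u)}{\gamma_s(\bar u,x)}\,f_{[s+1]}(\bar t^{s+1},x).
\]
Multiplying it by
\[
\sigma_s^{\#\bar u}\,\frac{\nu(\bar t)}{\nu(\bar t\setminus x)}
=\frac{\lambda_{s+1}(x)\,\gamma_s(\bar u,x)\,\hat\gamma_s(x,\bar v)}
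{f_{[s+1]}(\bar t^{s+1},x)\,f_{[s]}(x,\bar t^{s-1})},
\]
we get $\alpha_s(x;\bar t)-\beta_s(x;\bar t)$.

{\sl Proof of \eqref{top}.} For $s<N$ apply Proposition~\ref{key} with $r=2$, $Z=\II$,
$(t_1,t_2)=(z,w)$ and $\bar a=(s+1,s)$, $b_1=N+1$. Then $Y=T_{s+1,N+1}(z)$, and the choices
$b_2=s$ and $b_2=s+1$ give
\[
Y\sim Y\hat k^-_s(w)^{-1},\qquad
g_{[s+1]}(z,w)\,T_{s,N+1}(z)\sim-Y\hat k^-_s(w)^{-1}\gF^-_{s+1,s}(w).
\]
Hence $Y\hat F_s(w)\sim Y\gF^+_{s+1,s}(w)+g_{[s+1]}(z,w)T_{s,N+1}(z)$. Division by
$f_{[s+1]}(z,w)$, followed by $w=z$, leaves $T_{s,N+1}(z)$. Starting from
$T_{N,N+1}(z)\sim\hat F_N(z)\hat k^+_{N+1}(z)$, we arrive at
\[
T_{1,N+1}(z)\sim\frac{\hat F_N(z_N)\,\hat k^+_{N+1}(z_N)\,\hat F_{N-1}(z_{N-1})\cdots\hat F_1(z_1)}
{\prod_{s=1}^{N-1}f_{[s+1]}(z_{s+1},z_s)}\,\bigg|_{z_1=\cdots=z_N=z}.
\]
Insert this into \eqref{inside}, and put $\bar w^s=\{z_s,\bar t^s\}$. Move $\hat k^+_{N+1}$ to
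the far right, and each $\hat F_s(z_s)$ to the first place among the currents of its colour.
By \eqref{kF} and \eqref{FF},
\[
T_{1,N+1}(z)\br{\cF(\bar t)}=
\frac{\lambda_{N+1}(z)\,f_{[N+1]}(z,\bar t^N)}{\prod_{s=1}^{N-1}f_{[s+1]}(\bar w^{s+1},z_s)}\,
\br{\cF(\bar w)}\,\bigg|_{z_1=\cdots=z_N=z}.
\]
Formula \eqref{top} follows, because
\[
\frac{\nu(\bar w)}{\nu(\bar t)}=\frac{\prod_{s=1}^N\lambda_{s+1}(z_s)\,\hat\gamma_s(z_s,\bar t^s)}
{\prod_{s=1}^{N-1}f_{[s+1]}(\bar w^{s+1},z_s)\,f_{[s+1]}(z_{s+1},\bar t^s)}
\]
and $f_{[s+1]}(z,\bar t^s)/\hat\gamma_s(z,\bar t^s)=h(\bar t^s,z)^{\delta_{s,m}}$.
\end{proof}

\subsection{Action of the entries $T_{i,j}(z)$}

We now prove Theorem~\ref{main}(ii). Denote the right side of \eqref{act} by $A_{i,j}(\bar t)$.
For $p\le s<q$, formula \eqref{zero} gives
\begin{multline}\label{EB}
\cE_s\BB_{p,q}(z;\bar u)=\delta_{s+1,q}\,\BB_{p,s}(z;\bar u)-\delta_{s,p}\,\BB_{s+1,q}(z;\bar u)\\
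+\sigma_s\sum_{x\in\bar u^s}\Big(\alpha_s(x;\bar u)f_{[s+1]}(z,x)^{\delta_{s+1,q}}
-\beta_s(x;\bar u)f_{[s]}(x,z)^{\delta_{s,p}}\Big)\BB_{p,q}(z;\bar u\setminus x).
\end{multline}
The first line comes from removing $z$: the coefficient $\alpha_s$ vanishes if $z$ also occurs
in colour $s+1$, and $\beta_s$ vanishes if it occurs in colour $s-1$. The second line uses
\[
\gamma_s(z,x)h(x,z)^{\delta_{s,m}}=\sigma_sf_{[s+1]}(z,x),\qquad
\hat\gamma_s(x,z)h(x,z)^{\delta_{s,m}}=\sigma_sf_{[s]}(x,z).
\]

Suppose that \eqref{act} holds for a pair $i<j$ and all $\bar t$, and let $i\le s<j$. Then
$[\cE_s,T_{i,j}\}=\cE_sT_{i,j}-\sigma_sT_{i,j}\cE_s$. To compute $\cE_sA_{i,j}(\bar t)$, apply
\eqref{EB} with $\bar u=\bar t\setminus\bar x$. Whether or not $q=j$ or $p=i$, the bracket in
\eqref{EB} becomes
\[
\alpha_s(x;\bar t)f_{[s+1]}(x_{s+1},x)^{\delta_{s+1,j}}-\beta_s(x;\bar t)f_{[s]}(x,x_{s-1})^{\delta_{s,i}} .
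\]
The coefficients in \eqref{act} do not depend on the parameters of colour $s$. So, by
\eqref{zero}, $\sigma_sT_{i,j}(z)\cE_s\BB(\bar t)$ is the same sum over $x$ with the two
factors $f$ replaced by $1$. Since $f_{[i]}-1=g_{[i]}$, the difference of the two sums has the
coefficient
\[
\delta_{s+1,j}\,\alpha_s(x;\bar t)\,g_{[s]}(x_{s+1},x)-\delta_{s,i}\,\beta_s(x;\bar t)\,g_{[s+1]}(x,x_{s-1}).
\]
With $x=x_s$, this produces the terms of $A_{i,s}$ with $q>s$ and those of $A_{s+1,j}$ with
$p\le s$. The first line of \eqref{EB} supplies the remaining terms, $q=s$ and $p=s+1$. Thus
\[
[\cE_s,T_{i,j}(z)\}\,\BB(\bar t)=\delta_{s+1,j}A_{i,s}(\bar t)-\delta_{s,i}A_{s+1,j}(\bar t).
\]
Compare this with \eqref{ET}. If $j>i+1$, the choices $s=j-1$ and $s=i$ prove \eqref{act} for
the pairs $(i,j-1)$ and $(i+1,j)$. Starting from \eqref{top}, we obtain \eqref{act} for all
$i<j$. The case $j=i+1$ then shows that
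\[
D=T_{i,i}(z)\BB(\bar t)-A_{i,i}(\bar t)
\]
does not depend on $i$.

To see that $D=0$, we may assume that $\vac$ generates a Verma module $V$. Adjoin an even
index $0$, with $\lambda_0=1$ and $\bar t^0=\varnothing$. By the Poincar\'e--Birkhoff--Witt
theorem, $V$ embeds into the Verma module for $\gl(m+1|n)$. This changes neither the Bethe
vectors, by \eqref{trace}, nor the sums $A_{i,i}$ for $i\ge1$. Also $A_{0,0}(\bar t)=\BB(\bar t)$.
The entries $T_{k,0}$, $k\ge1$, annihilate $V$ for weight reasons. By \eqref{comp}, $T_{0,0}(z)$
therefore commutes on $V$ with all $T_{k,l}$, $k,l\ge1$, and acts there as $\lambda_0=1$. The
preceding argument, applied to $\gl(m+1|n)$, now gives
$D=T_{0,0}(z)\BB(\bar t)-A_{0,0}(\bar t)=0$. \hfill$\square$

\subsection{Diagonal entries and Bethe equations}

Multiply \eqref{act} for $i=j$ by $(-1)^{[i]}$ and sum over $i$. The terms with $p=q=i$ give
$\BB(\bar t)$ times the eigenvalue stated in Theorem~\ref{main}(iii). For $p<q$, the vector
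$\BB_{p,q}(z;\bar t\setminus\bar x)$ arises from $i=p,\ldots,q$. If $\alpha_s=\beta_s$, its total
coefficient is $\prod_{s=p}^{q-1}\alpha_s(x_s;\bar t)$ times
\begin{multline*}
\sum_{i=p}^q(-1)^{[i]}\prod_{s=p}^{i-1}g_{[s+1]}(x_s,x_{s-1})\prod_{s=i}^{q-1}g_{[s]}(x_{s+1},x_s)\\
=(-1)^{[p+1]+\cdots+[q-1]}\prod_{s=p}^qg(x_s,x_{s-1})\ \sum_{i=p}^q\frac{x_i-x_{i-1}}{c}.
\end{multline*}
The last sum vanishes, since $x_q=x_{p-1}=z$; this is the cancellation found in
\cite{FKPR,H17}. The proof of Theorem~\ref{main} is complete. \hfill$\square$

\begin{thebibliography}{99}\small

\bibitem{KR} P.~Kulish, N.~Reshetikhin, \emph{Diagonalisation of $GL(N)$ invariant transfer
matrices and quantum $N$-wave system (Lee model)}, J. Phys. A {\bf16} (1983) L591--L596.

\bibitem{TV} V.~Tarasov, A.~Varchenko, \emph{Jackson integral representations for solutions of
the quantized Knizhnik--Zamolodchikov equation}, St.~Petersburg Math. J. {\bf6} (1995) 275--313;
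\emph{Combinatorial formulae for nested Bethe vectors}, SIGMA {\bf9} (2013) 048.

\bibitem{BR} S.~Belliard, E.~Ragoucy, \emph{The nested Bethe ansatz for `all' closed spin
chains}, J. Phys. A {\bf41} (2008) 295202, arXiv:0804.2822.

\bibitem{EKP} B.~Enriquez, S.~Khoroshkin, S.~Pakuliak, \emph{Weight functions and Drinfeld
currents}, Comm. Math. Phys. {\bf276} (2007) 691--725, arXiv:math/0610398.

\bibitem{KPT} S.~Khoroshkin, S.~Pakuliak, V.~Tarasov, \emph{Off-shell Bethe vectors and
Drinfeld currents}, arXiv:math/0610517.

\bibitem{KP} S.~Khoroshkin, S.~Pakuliak, \emph{A computation of an universal weight function
for the quantum affine algebra $U_q(\widehat{\gl}_N)$}, arXiv:0711.2819.

\bibitem{OPS} A.~Oskin, S.~Pakuliak, A.~Silantyev, \emph{On the universal weight function for
the quantum affine algebra $U_q(\widehat{\gl}_N)$}, arXiv:0711.2821.

\bibitem{H17} A.~Hutsalyuk, A.~Liashyk, S.~Pakuliak, E.~Ragoucy, N.~Slavnov, \emph{Current
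presentation for the super-Yangian double $DY(\gl(m|n))$ and Bethe vectors}, Russian Math.
Surveys {\bf72} (2017) 33--99, arXiv:1611.09620. Numbering follows the arXiv version.

\bibitem{H20} A.~Hutsalyuk, A.~Liashyk, S.~Pakuliak, E.~Ragoucy, N.~Slavnov, \emph{Actions of
the monodromy matrix elements onto $\gl(m|n)$-invariant Bethe vectors}, arXiv:2005.09249.

\bibitem{LPR1} A.~Liashyk, S.~Pakuliak, E.~Ragoucy, \emph{Bethe vectors in quantum integrable
models with classical symmetries}, arXiv:2601.00713.

\bibitem{LPR3} A.~Liashyk, S.~Pakuliak, E.~Ragoucy, \emph{Yangian doubles and off-shell Bethe
vectors}, arXiv:2607.00594.

\bibitem{LPR2} A.~Liashyk, S.~Pakuliak, E.~Ragoucy, \emph{Serre relations in Yangian doubles},
arXiv:2606.31624.

\bibitem{RS} N.~Reshetikhin, M.~Semenov-Tian-Shansky, \emph{Central extensions of quantum
current groups}, Lett. Math. Phys. {\bf19} (1990) 133--142.

\bibitem{EK} P.~Etingof, D.~Kazhdan, \emph{Quantization of Lie bialgebras, V: quantum vertex
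operator algebras}, Selecta Math. (N.S.) {\bf6} (2000) 105--130.

\bibitem{PRS} S.~Pakuliak, E.~Ragoucy, N.~Slavnov, \emph{Bethe vectors for models based on the
super-Yangian $Y(\gl(m|n))$}, J. Integrable Syst. {\bf2} (2017) 1--31, arXiv:1604.02311.

\bibitem{DF} J.~Ding, I.~Frenkel, \emph{Isomorphism of two realizations of quantum affine
algebra $U_q(\widehat{\gl}(n))$}, Comm. Math. Phys. {\bf156} (1993) 277--300.

\bibitem{Zh} Y.-Z.~Zhang, \emph{Super Yangian double and its central extension}, Phys. Lett. A
{\bf234} (1997) 20--26, arXiv:q-alg/9703027.

\bibitem{Gow} L.~Gow, \emph{Gauss decomposition of the Yangian $Y(\gl_{m|n})$}, Comm. Math.
Phys. {\bf276} (2007) 799--825, arXiv:math/0605219.

\bibitem{FKPR} L.~Frappat, S.~Khoroshkin, S.~Pakuliak, E.~Ragoucy, \emph{Bethe ansatz for the
universal weight function}, arXiv:0810.3135.

\end{thebibliography}
\end{document}
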